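\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\def\R{\mathbb{R}}
\renewcommand{\phi}{{\varphi}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\mh}{\mathsf{m}_{\mathrm{het}}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{How Many More Modes Can a Gaussian Mixture Gain from Unequal Variances?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a mixture of univariate Gaussian densities with means in $[-A,A]$ and arbitrary variances $\ge 1$ has at most $\frac14A^2+O(A^{2/3})$ modes. The constant $\frac14$ and the order of the error term are both optimal. Kashyap and Krishnapur, who found unit-variance mixtures with $\Omega(A^2)$ modes, asked whether unequal variances can produce more. We prove that they can, and that the gain is $\Theta(A^{2/3})$. We also observe that in dimensions $d\ge2$, bounding the means does not bound the number of modes.
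\end{abstract}

\maketitle

\section{Introduction}

When the input to a standard additive Gaussian noise channel is confined to $[-A,A]$, capacity is achieved by a distribution with finitely many mass points \cite{Smith71}. The output density is then a mixture of Gaussians with variance $1$ and means in $[-A,A]$. Dytso, Yagli, Poor and Shamai \cite{DYPS20} bounded the number of mass points in terms of the number of modes (local maxima) of this density. This led them to the quantity $\m(A)$, the largest number of modes of any such mixture. Using Jensen's formula, they proved that $\m(A)=O(A^2)$.

Kashyap and Krishnapur \cite{KK20} showed that this order is attained: equally spaced means with equal weights give $(\frac1{4\pi}-o(1))A^2$ modes. Polyanskiy and Wu \cite{PW20} independently obtained $\Omega(A^2)$ modes from a continuous mixing distribution. The channel problem has since been treated by other methods, which give order $A^{4/3}$ for the number of mass points \cite{FBD26,Li26}. The counting of modes has a literature of its own, in which the bounds usually depend on the number of components; see \cite{Sil81,AEH20,Ng26,AR26}. Here the number of components is finite but unrestricted.

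The paper \cite{KK20} ends by asking whether a heteroscedastic mixture, whose components may have different variances, can have more modes than $\m(A)$. Narrow components trivially give as many modes as one likes, so the question needs a lower bound on the variances, which we scale to be $1$. Accordingly, let $\mh(A)$ be the largest number of modes of a mixture of Gaussian densities with means in $[-A,A]$ and variances in $[1,\infty)$. Our main result is the following.

\begin{proposition}\label{prop:main}
There are constants $c,C>0$ such that, for all sufficiently large $A$,
\[
\m(A)+cA^{2/3}\ \le\ \mh(A)\ \le\ \tfrac14A^2+CA^{2/3}.
\]
Moreover, both $\mh(A)-\frac14A^2$ and $\mh(A)-\m(A)$ are $\Theta(A^{2/3})$ as $A\to\infty$.
\end{proposition}

Thus unequal variances create unboundedly many additional modes, but leave the leading term unchanged. To detect so small a gain, we need a precise value for $\m(A)$. Let $H_n$ be the monic Hermite polynomial of degree $n$ for the weight $\phi(x)=\frac1{\sqrt{2\pi}}e^{-x^2/2}$, and let $x_n$ be its largest zero. It is classical \cite[\S6.32]{Sze75} that
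\begin{equation}\label{eq:xn}
x_n=2\sqrt n-(\iota+o(1))\,n^{-1/6},
\end{equation}
where $-\iota=-2.338\ldots$ is the largest zero of the Airy function.

\begin{proposition}\label{prop:homo}
For every $A>0$, $\m(A)=\max\{n: x_n<A\}$. Hence $\m(A)=\frac14A^2+(\iota+o(1))(A/2)^{2/3}$.
\end{proposition}

The last sentence of Proposition~\ref{prop:main} follows from its displayed bounds and Proposition~\ref{prop:homo}.

\begin{remark}
In the mixtures that give the lower bound in Proposition~\ref{prop:main}, all but two components have variance $1$. The other two have means $\pm A$ and variance $1+O(A^{-2/3})$. So, for any fixed $\varepsilon>0$, the proposition also holds with the variances confined to $[1,1+\varepsilon]$.
\end{remark}

In $\R^d$, let $\m_d(A)$ be the supremum of the number of modes over mixtures with identity covariances and means in $[-A,A]^d$. It is shown in \cite{KK20} that $\m_d(A)=\Omega(A^{2d})$, and the question of an upper bound is left open there. A simple example shows that none exists.

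\begin{proposition}\label{prop:dim}
If $d\ge2$ and $A>2/\sqrt d$, then $\m_d(A)=\infty$.
\end{proposition}

\subsection*{\emph{A sketch of the proofs.}}
For the lower bounds, we use Gauss quadrature to make a mixture agree with a constant to order $2n$ at the origin, and then split this contact into $n$ modes. Gauss quadrature is a familiar way of matching the moments of Gaussian mixtures; see, e.g., \cite{WY20}. With unit variances the nodes are the zeros of $H_n$. Two slightly wider components change the weight of the quadrature, and move its extreme nodes inwards by a multiple of $n^{-1/6}$. The upper bound in Proposition~\ref{prop:homo} is a comparison with Stieltjes' equilibrium relations for the zeros of $H_n$. These arguments are in Section~\ref{sec:lower}.

The upper bound on $\mh(A)$, proved in Section~\ref{sec:upper}, is the main part of the work. As in \cite{DYPS20,PW20}, we count zeros of the derivative $f'$ of the mixture through its growth in the complex plane. A single application of Jensen's formula gives only $O(A^2)$. We first use the Poisson--Jensen formula with two poles to show that a mixture with about $\frac14A^2$ modes cannot be much larger inside $[-A,A]$ than near the ends. We then show that a large multiple of $A^{2/3}$ further zeros would force $f'$ to be small on a vertical line at distance $A^{1/3}$ from one end. Fourier inversion along that line contradicts the positivity of the mixing weights.

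Proposition~\ref{prop:dim} is proved in Section~\ref{sec:dim}.

\section{Proof of Proposition~\ref{prop:homo} and the lower bound in Proposition~\ref{prop:main}}\label{sec:lower}

Multiplying a mixture by a positive constant does not affect its modes, so we do not normalize the weights. Both lower bounds come from the next lemma.

\begin{lemma}\label{lem:quad}
Let $\beta$ be zero or a finite positive combination of Gaussian densities with means in $[-A,A]$, and suppose that $w=1-\beta>0$. If the $n$th monic orthogonal polynomial $\pi_n$ for the weight $w\phi$ has all its zeros in $(-A,A)$, then $\mh(A)\ge n$. If $\beta=0$, then also $\m(A)\ge n$.
\end{lemma}

\begin{proof}
For $\lambda_k>0$ and $\xi_k\in(-A,A)$, consider the mixture
\[
f(x)=\sum_{k=1}^n\frac{\lambda_k}{\phi(\xi_k)}\,\phi(x-\xi_k)+(\beta*\phi)(x).
\]
It satisfies
\[
E(x):=e^{x^2/2}\bigl(f(x)-1\bigr)=\sum_{k=1}^n\lambda_ke^{\xi_kx}-\int e^{ax}w(a)\phi(a)\,da .
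\]
First let $\xi_k,\lambda_k$ be the nodes and weights of the Gauss quadrature for $w\phi$. Then $E^{(j)}(0)=0$ for $j<2n$, and $E^{(2n)}(0)=-\int\pi_n^2w\phi\ne0$.

The divided differences $E[t_1,\dots,t_j]$, $1\le j\le2n$, are smooth functions of $(\lambda,\xi,t)$. At $t=0$, their Jacobian with respect to $(\lambda,\xi)$ is a nonzero multiple of a confluent Vandermonde determinant. By the implicit function theorem, a small change of $(\lambda,\xi)$ makes $E$ vanish at $2n$ distinct points near $0$. These zeros are simple by Rolle's theorem, since $E^{(2n)}$ still does not vanish near $0$. So $f-1$ changes sign at least $2n$ times and is negative near $\pm\infty$. Hence $f$ has at least $n$ modes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homo}]
Lemma~\ref{lem:quad} with $\beta=0$ gives $\m(A)\ge n$ when $x_n<A$. Conversely, let $f$ be a unit-variance mixture with means in $[-A,A]$ and at least $n\ge2$ modes. We must show that $x_n<A$.

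Choose $t_1<\dots<t_{2n}$ with $f(t_1)>f(t_2)<f(t_3)>\dots<f(t_{2n-1})$. The functions $a\mapsto\phi(t_j-a)$ form a Chebyshev system on $[-A,A]$. For a Chebyshev system of $2n$ functions on a compact interval, the integrals against any positive measure are reproduced by a positive measure on that interval with at most $n$ atoms \cite[Ch.~II, \S\S2--3]{KS66}. So there is a mixture with at most $n$ components that agrees with $f$ at every $t_j$. It has at least $n$ modes, and hence at least $2n-1$ critical points. These are the zeros of a function
\[
R(x)=\sum_k p_k(a_k-x)e^{a_kx},\qquad p_k>0,\quad -A\le a_1<a_2<\dots\le A .
\]
Such a sum with $N$ terms has at most $2N-1$ real zeros, so there are exactly $n$ terms.

Fix $k<n$, let $d_k=a_{k+1}-a_k$, and apply $\prod_{l\ne k,k+1}(\frac d{dx}-a_l)^2$ to $R$. By Rolle's theorem, the result has at least three distinct real zeros. It has the form
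\[
p\,(b_k-x)e^{a_kx}+p'(b_{k+1}-x)e^{a_{k+1}x},\qquad p,p'>0,\qquad b_i=a_i-\sum_{l\ne k,k+1}\frac2{a_i-a_l}.
\]
Therefore $b_k\neq b_{k+1}$, and $\log\frac{x-b_k}{b_{k+1}-x}-d_kx$ takes some value three times between $b_k$ and $b_{k+1}$. At two distinct points between them, we then have
\[
b_{k+1}-b_k=d_k(x-b_k)(b_{k+1}-x).
\]
The product $(x-b_k)(b_{k+1}-x)$ is positive, and is less than $(b_{k+1}-b_k)^2/4$ at one of these points. Hence $d_k(b_{k+1}-b_k)>4$, that is,
\begin{equation}\label{eq:gap}
d_k^2+\sum_{l\ne k,k+1}\frac{2d_k^2}{(a_k-a_l)(a_{k+1}-a_l)}>4 .
\end{equation}

The zeros $\xi_1<\dots<\xi_n$ of $H_n$ satisfy Stieltjes' relations $\xi_k=\sum_{l\ne k}2/(\xi_k-\xi_l)$, because $H_n''=xH_n'-nH_n$. So \eqref{eq:gap} becomes an equality when the $a_l$ are replaced by the $\xi_l$. Choose $k$ to minimize $\varrho=d_k/(\xi_{k+1}-\xi_k)$. Then $|a_i-a_l|\ge\varrho|\xi_i-\xi_l|$ for all $i,l$, so the sum in \eqref{eq:gap} is at most the corresponding sum for the $\xi_l$. It follows that $\varrho>1$, and $2A\ge a_n-a_1>2x_n$. The asymptotic formula follows from \eqref{eq:xn}.
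\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:main}]
Put $\delta=n^{-1/6}$. We will find a constant $\gamma>0$ such that
\begin{equation}\label{eq:gain}
\mh(x_n-\gamma\delta)\ge n\qquad\text{for all large }n.
\end{equation}
By \eqref{eq:xn}, this gives $\mh(A)\ge\frac14A^2+(\iota+\gamma-o(1))(A/2)^{2/3}$, which suffices by Proposition~\ref{prop:homo}.

We start with the shape of $y=H_ne^{-x^2/4}$ near $x_n$. Let $Y_n(s)=y(x_n+\delta s)/(\delta y'(x_n))$. Since $y''=(x^2/4-n-\frac12)y$, equation \eqref{eq:xn} shows that $Y_n$ converges in $C^1$ on compact sets to the solution of
\[
Y''=(s-\iota)Y,\qquad Y(0)=0,\quad Y'(0)=1 .
\]
In particular, $x_n-\xi_{n-1}\ge c\delta$, where $\xi_{n-1}$ is the second largest zero of $H_n$. The local maxima of $|y|$ increase along $[0,\infty)$ \cite[\S7.6]{Sze75}, and the last one lies in $[x_n,2\sqrt{n+1/2}]$, where $s$ is bounded. Hence $|Y_n(s)|\le C\min(1,|s|)$ on $\R$. From the differential equation, $Y(s)^2/s=s-\frac\iota3s^3+\frac16s^4+O(|s|^5)$. The odd terms integrate to zero against a centred Gaussian, so we can fix a small $t>0$ such that
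\[
I:=\int\frac{Y(s)^2}{s}\,e^{-s^2/2t}\,ds>0 .
\]

Let $A=x_n-\gamma\delta$, with $0<\gamma<1$, and for $0<\varepsilon<\frac12$ put
\[
w=1-\varepsilon B_A,\qquad B_A(x)=e^{-(x-A)^2/(2t\delta^2)}+e^{-(x+A)^2/(2t\delta^2)} .
\]
Let $\mathcal P$ be the space of real polynomials of degree at most $n-2$ with the parity of $n$, normed by $\|P\|^2=\int P^2\phi$. It is enough to show that
\[
Q(P):=\frac1{x_n\delta}\int(A^2-x^2)P^2w\phi>0\qquad\text{for all nonzero }P\in\mathcal P .
\]
Indeed, let $\pm\xi$ be the extreme zeros of the polynomial $\pi_n$ for the even weight $w\phi$. Then $P=\pi_n/(x^2-\xi^2)$ lies in $\mathcal P$, and $\int(x^2-\xi^2)P^2w\phi=0$ by orthogonality. So $Q(P)>0$ gives $|\xi|<A$, and Lemma~\ref{lem:quad} yields \eqref{eq:gain}.

Let $P_0$ be the multiple of $H_n/(x^2-x_n^2)$ with norm $1$, and write $P=\alpha P_0+P_1$ with $P_1\perp P_0$. The polynomial $P_0$ vanishes at all the Gauss--Hermite nodes except $\pm x_n$, and $P_0P_1$ is even. The quadrature formula therefore gives $P_1(\pm x_n)=0$, and then
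\[
\frac1{x_n\delta}\int(x_n^2-x^2)P^2\phi\ \ge\ \frac{x_n^2-\xi_{n-1}^2}{x_n\delta}\,\|P_1\|^2\ \ge\ c\|P_1\|^2 .
\]
The function $V_A=(x^2-A^2)B_A/(x_n\delta)$ satisfies $|V_A|\le C$ and $|V_A-V_{x_n}|\le C\gamma$ on $\R$. Hence
\[
Q(P)\ge c\|P_1\|^2+\varepsilon\int V_{x_n}P^2\phi-C\gamma\|P\|^2 .
\]
On $x>0$, substitute $x=x_n+\delta s$. Then $V_{x_n}\to2se^{-s^2/2t}$ boundedly, and $P_0^2\phi$ is proportional to $Y_n(s)^2s^{-2}(1+x/x_n)^{-2}$. By evenness and dominated convergence,
\[
\int V_{x_n}P_0^2\phi\ \longrightarrow\ 2I\Big/\int Y(s)^2s^{-2}\,ds\ >\ 0 .
\]
So, for large $n$ and with constants independent of $\varepsilon$ and $\gamma$,
\[
Q(P)\ge c\|P_1\|^2+\varepsilon\bigl(c\alpha^2-C|\alpha|\,\|P_1\|-C\|P_1\|^2\bigr)-C\gamma\|P\|^2 .
\]
This is positive definite if we choose first $\varepsilon$ and then $\gamma$ small enough.
\end{proof}

\section{Proof of the upper bound in Proposition~\ref{prop:main}}\label{sec:upper}

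In this section $A$ is large, $b=A+1$, and $C$ denotes an absolute constant that may change from line to line. With $c_j>0$, $0<s_j\le1$ and $|a_j|\le A$, write
\[
f(x)=\sum_jc_je^{-s_j(x-a_j)^2/2},\qquad M(x)=\sum_jc_js_je^{-s_j(x-a_j)^2/2},\qquad F=f',\qquad g=\log M .
\]
If $f$ has $n$ modes, then $F$ has at least $2n-1$ distinct real zeros, all in $[-A,A]$. It therefore suffices to prove that $F$ has at most $\frac12A^2+CA^{2/3}$ distinct real zeros.

Termwise estimates give, for $z=x+iy$,
\begin{equation}\label{eq:basic}
|F(z)|\le(|z|+A)\,M(x)\,e^{y^2/2},\qquad |F(\pm b)|\ge M(\pm b).
\end{equation}
The function $e^{x^2/2}M(x)$ is a sum of log-convex functions. Hence
\[
T(x):=x+g'(x)
\]
is nondecreasing. It is a weighted average of the numbers $(1-s_j)x+s_ja_j$, so $|T(x)|\le\max(|x|,A)$.

Very wide components make $f$ much larger than $M$. The following lemma, which needs no bound on the means, lets us control $M$ by differences of $f$.

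\begin{lemma}\label{lem:M}
If $L\ge0$ and $(x-a_j)^2-(x'-a_j)^2\le2L$ for all $j$, then
\[
M(x)\le f(x)-f(x')+(1+L)M(x').
\]
\end{lemma}

\begin{proof}
A single term $e(x)=e^{-s(x-a)^2/2}$ satisfies $e(x)\ge(1-sL)e(x')$. So $(1-s)e(x)\ge(1-s-sL)e(x')$, which is the claim for that term. Now add the terms.
\end{proof}

\begin{lemma}\label{lem:coarse}
If $F$ has at least $\frac12A^2$ distinct real zeros, then
\[
M(x)\le A^CM(b)\quad(x\ge0),\qquad M(x)\le A^CM(-b)\quad(x\le0).
\]
\end{lemma}

\begin{proof}
Put $h=\sqrt{\log A}$. Call $x\in[-b,b]$ \emph{active} if $|F(x)|\ge M(x)/(4b)$. The active set is closed and contains $\pm b$. A \emph{plateau} is the closure of a component of its complement in $[-b,b]$ of length at least $2h$. Every real zero of $F$ lies inside a plateau or within $h$ of an active point.

\emph{Zeros near active points.} Let $x_0$ be active. By convexity of $g+x^2/2$, for $0\le r\le4h$,
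\[
g(x_0+r)+g(x_0-r)-2g(x_0)\le4h\bigl(T(x_0+4h)-T(x_0-4h)\bigr).
\]
Apply Jensen's formula on the disc of radius $4h$ about $x_0$, using \eqref{eq:basic}. It shows that the number of zeros within $2h$ of $x_0$ is at most $Ch^2+Ch\bigl(T(x_0+4h)-T(x_0-4h)\bigr)$. Summing over a maximal $h$-separated set of active points, we find that at most $CAh$ real zeros lie outside the plateaus.

\emph{Zeros in one plateau.} Let $[x_-,x_+]$ be a plateau of length $2\rho$. Apply Lemma~\ref{lem:M} with $L=2b^2$, with $x$ a maximizer of $M$ on the plateau and $x'$ any point of it. Since $f(x)-f(x')\le2b\cdot M(x)/(4b)$, we get $M(x)\le CA^2M(x')$. So $g$ varies by at most $Ch^2$ on the plateau. Averaging $g'$ over intervals of length $h$, and using the monotonicity of $T$, we obtain
\begin{equation}\label{eq:T}
T(x)\le x+C_0h\ \text{ on }[x_-,x_+-h],\qquad T(x)\ge x-C_0h\ \text{ on }[x_-+h,x_+],
\end{equation}
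for an absolute constant $C_0$. Put
\[
\Delta=T(x_++h)-T(x_--h),\quad \kappa_+=T(x_++h)-x_++C_0h,\quad \kappa_-=x_--T(x_--h)+C_0h .
\]
Then $\kappa_\pm\ge0$ and $\kappa_++\kappa_-=\Delta-2\rho+2C_0h$. Also $g'\le\kappa_+$ on $[x_+,x_++h]$, and $-g'\le\kappa_-$ on $[x_--h,x_-]$.

Take the disc of radius $R=\rho+h$ concentric with the plateau, and add the Poisson--Jensen inequalities for $\log|F|$ at the two active points $x_\pm$. A zero in the plateau, at distance $r$ from its centre, contributes
\[
\log\frac{R^4-\rho^2r^2}{R^2(\rho^2-r^2)}\ \ge\ 2\log\frac R\rho\ \ge\ \frac{2h}{\rho+h}.
\]
On the right half of the circle, $g(x)\le g(x_+)+h\kappa_++Ch^2$, and similarly on the left half. The harmonic measures of either half, seen from $x_+$ and from $x_-$, add up to $1$. The harmonic extension of $y^2/2$ equals $(R^2-\rho^2)/4$ at each of $x_\pm$. So, by \eqref{eq:basic}, the number $\nu$ of zeros in the plateau satisfies $2h\nu/(\rho+h)\le\rho h+h(\kappa_++\kappa_-)+Ch^2$. That is,
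\begin{equation}\label{eq:plateau}
\nu\ \le\ \tfrac12(\rho+h)(\Delta-\rho+Ch)\ \le\ \tfrac18(\Delta+Ch)^2 .
\end{equation}

\emph{One plateau holds nearly all the zeros.} If $[x_-',x_+']$ is a plateau to the right of $[x_-,x_+]$, then $T(x_++h)\le T(x_-'-h)+Ch$. This is clear when $x_-'\ge x_++2h$. Otherwise it follows from \eqref{eq:T}, since $T(x_++h)\le T(x'_-+h)\le x_-'+Ch$ and $T(x_-'-h)\ge T(x_+-h)\ge x_+-Ch$.

Thus the intervals $(T(x_--h)+Ch,\,T(x_++h))$ belonging to different plateaus are disjoint, and some may be empty. Their lengths $\ell_i$ satisfy $\Delta_i\le\ell_i+Ch$ and $\sum\ell_i\le2A+Ch$. There are at most $b/h$ plateaus, so \eqref{eq:plateau} gives
\[
\tfrac12A^2\le\tfrac18\sum_i\ell_i^2+CAh .
\]
Hence one plateau $[x_-,x_+]$ has $\ell_i\ge2A-Ch$, and the others contain at most $CAh$ zeros in all. For this plateau, the first bound in \eqref{eq:plateau} gives $\rho(2A-\rho)\ge A^2-CAh$. So $\rho>b/2$, and the plateau contains $0$.

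Since $\Delta\ge2A-Ch$, we have $T(x_++h)\ge b-Ch$. Therefore $g'(x)\ge b-x-Ch$ for $x\ge x_++h$, while $g'\ge-Ch$ on $[x_+,x_++h]$ by \eqref{eq:T}. It follows that $g\le g(b)+Ch^2$ on $[x_+,b]$. This extends to $[0,x_+]$, where $g$ varies by at most $Ch^2$, and to $[b,\infty)$, where $g$ decreases. The case $x\le0$ is symmetric.
\end{proof}

We can now complete the proof.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:main}]
Put $u=A^{1/3}$. We may assume that the conclusion of Lemma~\ref{lem:coarse} holds. Jensen's formula on the discs of radius $4u$ about $\pm b$ then shows that at most $Cu^2$ real zeros of $F$ lie outside $[-A+u,A-u]$. Suppose that this interval contains
\[
m=\lceil\tfrac12A^2+Ku^2\rceil
\]
distinct zeros $t_1,\dots,t_m$. We will reach a contradiction when $K$ is a large absolute constant. The constants $C$ below do not depend on $K$, and $A$ is large in terms of $K$; in particular, $m\le A^2$.

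\smallskip
\emph{Step 1: choosing an end.} Let
\[
q_j=\frac{A-t_j}{A+t_j},\qquad D=\frac2\pi\bigl(g(-b)-g(b)\bigr),\qquad S=2\sum_{j=1}^m\min(q_j^{-1},2)-A^2-D .
\]
Note that $q_j\ge u/(2A)$ and $|D|\le CA^2$. The reflection $x\mapsto-x$ replaces $q_j$ by $q_j^{-1}$ and $D$ by $-D$. Since $\min(q^{-1},2)+\min(q,2)\ge2$, the values of $S$ before and after reflection add up to at least $4m-2A^2$. So we may assume that
\begin{equation}\label{eq:S}
S\ge2Ku^2 .
\end{equation}

Near the right end we use the coordinates $\zeta=z-A=v+iy$, $\omega=\zeta/u$ and $\eta=y/u$. Set
\[
d_j=A-a_j,\quad e_j=d_j/u,\quad D_j=s_jd_ju,\quad \tau_j=(1-s_j)u^2,\quad r_j=c_js_je^{-s_jd_j^2/2}.
\]
These numbers are nonnegative, and a direct computation gives
\begin{equation}\label{eq:Psi}
\Psi(\omega):=F(z)\,e^{\zeta^2/2}=-u\sum_jr_j(e_j+\omega)\,e^{-D_j\omega+\tau_j\omega^2/2}.
\end{equation}
We measure the size of the mixture near $A$ by
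\[
N=u\sum_jr_j(1+D_j)^{-4}(1+\tau_j)^{-2}>0 .
\]
Since $\sum_jr_j=M(A)\ge M(b)$, we have $N\ge A^{-C}M(b)$. Our aim is to show that $N\le Ce^{-2K/3}N$.

Let $\theta(\eta)=\frac12\min(|\eta|,\eta^{-2})$, with $\theta(0)=0$. We claim that
\begin{equation}\label{eq:curve}
|\Psi(\omega)|\le CN\max(|\omega|,|\omega|^{-1})^{11}\qquad\text{for }\omega=\theta(\eta)+i\eta\ne0 .
\end{equation}
To see this, note that $e_j\le4(D_j+\tau_j)$, by considering $s_j\ge\frac12$ and $s_j<\frac12$ separately. On the curve, the exponential in \eqref{eq:Psi} has modulus at most $e^{-D_j\theta-3\tau_j\eta^2/8}$. Now \eqref{eq:curve} follows from $(1+D_j)^5e^{-D_j\theta}\le C\theta^{-5}$ and $(1+\tau_j)^3e^{-3\tau_j\eta^2/8}\le C(1+\eta^{-6})$.

\smallskip
\emph{Step 2: a potential for the zeros.} The map $\xi=(A-z)/(A+z)$ sends the disc $|z|<A$ onto the right half-plane, and sends $t_j$ to $q_j$. Write $X=\Re\xi$, and define
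\[
W(z)=\sum_{j=1}^m\log\left|\frac{q_j+\xi}{q_j-\xi}\right|-D\,\Re\arctan\xi-\frac{A^2-|z|^2}4 ,
\]
using the principal branch of $\arctan$. The function $\Re\arctan\xi$ is bounded and harmonic off the left half of the circle $|z|=A$. From inside the disc, $W$ has boundary value $0$ on the right half of the circle, and $g(b)-g(-b)$ on the left half.

We estimate $W$ for $|\zeta|\le u^2/2$, where $2|\xi|^2\le u/(2A)\le q_j$. We have
\[
\log\left|\frac{q+\xi}{q-\xi}\right|=\operatorname{artanh}\frac{2qX}{q^2+|\xi|^2},\qquad
\frac q{q^2+|\xi|^2}\ge\frac{\min(q^{-1},2)}{1+4|\xi|^2}\quad\text{if }q\ge2|\xi|^2 .
\]
The inequality is clear for $q\ge\frac12$. For smaller $q$, it holds because the convex function $q+|\xi|^2/q$ takes the same value at $2|\xi|^2$ and at $\frac12$. Next, $\Re\arctan\xi=X+O(|X||\xi|^2)$, and
\[
\frac{A^2-|z|^2}4=\frac{A^2X}{|1+\xi|^2}=A^2X-2A^2X^2+O(A^2|X||\xi|^2).
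\]
Together these give $\operatorname{sgn}(X)\,(W-SX-2A^2X^2)\ge-C|X||\zeta|^2$. Finally,
\[
X=-\frac{2Av+|\zeta|^2}{|2A+\zeta|^2}=-\frac v{2A}+O\Bigl(\frac{|\zeta|^2}{A^2}\Bigr).
\]
So, writing $\mathcal E=|v||\zeta|^2/A+|\zeta|^4/A^2$ and recalling that $S>0$, we have for $|\zeta|\le u^2/2$,
\begin{equation}\label{eq:W}
W-\tfrac12v^2\le C\mathcal E\quad\text{if }|z|\ge A,\qquad\quad W-\tfrac12v^2\ge SX-C\mathcal E\quad\text{if }|z|\le A .
\end{equation}

\smallskip
\emph{Step 3: the maximum principle.} We enlarge the disc slightly, so that its boundary follows the curve in \eqref{eq:curve} near $A$:
\[
\Omega=\{|z|<A\}\ \cup\ \{-1<v<u\,\theta(y/u),\ |y|<\sqrt A\}.
\]
On $\Omega$ we have $\Re\omega\le\frac12$, and hence $|\omega|/|1-\omega|^2\le\min(4|\omega|,|\omega|^{-1})$. For an absolute constant $p\ge11$, to be fixed shortly, put
\[
U(z)=\log|F(z)|-\tfrac12y^2+W(z)+p\log\frac{|\omega|}{|1-\omega|^2}.
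\]
This is subharmonic in $\Omega$, because $F$ vanishes at each $t_j$ and $|z|^2/4-y^2/2$ is harmonic. By the definition of $\Psi$,
\[
\log|F|-\tfrac12y^2+W=\log|\Psi|+W-\tfrac12v^2 .
\]

The boundary of $\Omega$ has three parts. The first is an arc of the circle $|z|=A$, on which $|\zeta|\ge\sqrt A$. There \eqref{eq:basic}, Lemma~\ref{lem:coarse} and the boundary values of $W$ give
\begin{equation}\label{eq:far}
\log|F|-\tfrac12y^2+W\le g(b)+C\log A .
\end{equation}
This also holds for the upper limits at $\pm iA$, where both bounds of Lemma~\ref{lem:coarse} apply. The second part consists of two segments with $|y|=\sqrt A$, $|v|\le1$ and $|z|\ge A$. On them $W\le C$ by \eqref{eq:W}, so \eqref{eq:far} holds again. On both of these parts $|\omega|\ge A^{1/6}$. Since $N\ge A^{-C}M(b)$, we can fix $p$ so that $U\le\log N$ on them.

The third part is the curve $\omega=\theta(\eta)+i\eta$, $|y|\le\sqrt A$. Here $\mathcal E\le C$, because $\theta(\eta)\eta^2\le\frac12$. So \eqref{eq:curve} and \eqref{eq:W} give $U\le\log N+C$. By the maximum principle, $U\le\log N+C$ throughout $\Omega$.

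Now take $\omega=-1+i\eta$ with $|\eta|\le u/3$. Then $|\zeta|\le u^2/2$, $X\ge1/(3u^2)$ and $\mathcal E\le2|\omega|^2$. By \eqref{eq:S} and \eqref{eq:W}, $W-\frac12v^2\ge\frac23K-C|\omega|^2$. The bound on $U$ therefore yields
\begin{equation}\label{eq:line}
|\Psi(-1+i\eta)|\le CNe^{-2K/3}e^{C_1\eta^2}
\end{equation}
with an absolute constant $C_1\ge10$. For $|\eta|>u/3$, \eqref{eq:basic} and Lemma~\ref{lem:coarse} give $|\Psi|\le A^CN|\omega|e^{u^2/2}\le Ne^{-K}e^{10\eta^2}$. Hence \eqref{eq:line} holds for all real $\eta$.

\smallskip
\emph{Step 4: inversion and positivity.} Let $\phi_\sigma$ be the centred Gaussian density with variance $\sigma$. Put $\sigma_0=2C_1+2$ and $\sigma_j=\sigma_0+\tau_j$. On the line $\omega=-1+i\eta$, we have $\frac1{2\pi}\int e^{\sigma\omega^2/2-\alpha\omega}\,d\eta=\phi_\sigma(\alpha)$. So, by \eqref{eq:Psi}, for real $\alpha$,
\[
G(\alpha):=\frac1{2\pi}\int\Psi(\omega)\,e^{\sigma_0\omega^2/2-\alpha\omega}\,d\eta
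=u\sum_jr_j\bigl(\phi_{\sigma_j}'(\alpha+D_j)-e_j\phi_{\sigma_j}(\alpha+D_j)\bigr).
\]
By \eqref{eq:line}, $|G(\alpha)|\le CNe^{-2K/3}e^\alpha$.

Consider the new mixture $\Phi$, and the function $M_\Phi$ that corresponds to it as $M$ does to $f$:
\[
\Phi(\alpha)=u\sum_jr_j\phi_{\sigma_j}(\alpha+D_j),\qquad M_\Phi(\alpha)=u\sum_jr_j\sigma_j^{-1}\phi_{\sigma_j}(\alpha+D_j).
\]
Its means are at most $0$, and its variances are at least $1$. Since $e_j\ge0$, we have $-\Phi'\le|G|$. Therefore
\[
M_\Phi(1)\le-\Phi'(1)\le CNe^{-2K/3},\qquad \Phi(\alpha)-\Phi(1)\le CNe^{-2K/3}\quad(\alpha\le1).
\]
Lemma~\ref{lem:M}, applied to $\Phi$ with $x'=1$ and $L=(1-\alpha)^2/2$, gives
\[
M_\Phi(\alpha)\le CNe^{-2K/3}(2-\alpha)^2\qquad(\alpha\le1).
\]
Multiply by $(2-\alpha)^{-4}$ and integrate over $(-\infty,1]$. The interval $[-D_j-1,-D_j]$ alone shows that the $j$th term on the left contributes at least $C^{-1}ur_j\sigma_j^{-3/2}(3+D_j)^{-4}$. The sum of these contributions is at least $N/C$. Thus $N\le Ce^{-2K/3}N$, which is false for large $K$. So $F$ has at most $\frac12A^2+CA^{2/3}$ distinct real zeros, as required.
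\end{proof}

\section{Proof of Proposition~\ref{prop:dim}}\label{sec:dim}

We use regular polygons; the triangle is the example of Duistermaat studied in \cite{CW03}. The points
\[
a(\vartheta)=\bigl(A\cos(\vartheta+\pi j/d)\bigr)_{j=1}^d\in[-A,A]^d,\qquad\vartheta\in\R,
\]
trace a circle about the origin in a plane $\Pi$. Its radius is $R=A\sqrt{d/2}>\sqrt2$. For $N\ge3$, let $f$ be the equal-weight mixture with means $a(2\pi k/N)$, $1\le k\le N$.

Orthogonal projection onto $\Pi$ increases $f$, so the maximum of $f$ is attained in $\Pi$. On $\Pi$, the Hessian of $\log f$ at the origin is $R^2/2-1>0$ times the identity. So the maximum is not at the origin. Rotating a maximizer through multiples of $2\pi/N$ gives $N$ distinct modes, which are isolated by \cite{AR26}. Since $N$ is arbitrary, $\m_d(A)=\infty$. \qed

\section{A Concluding Remark}

We have determined the order of $\mh(A)-\frac14A^2$, but not its coefficient. Our proofs show that the ratio $(\mh(A)-\frac14A^2)/(A/2)^{2/3}$ is bounded as $A\to\infty$, and that its lower limit is strictly greater than the value $\iota$ obtained with equal variances. We have not shown that the ratio converges. The argument of Section~\ref{sec:lower} suggests that a limit would be given by an extremal problem for the Airy function, in which one optimizes over the variances of the components placed at $\pm A$.

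\end{document}
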